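\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\dagger}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Hs}{\mathcal{H}_1}
\newcommand{\Wc}{\hat W_{\rm cond}}
\newcommand{\re}{\operatorname{Re}}

\title{On the autonomy of subsystems in relativistic hypersurface Bohmian mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
In the hypersurface Bohm-Dirac model a subsystem is described by a conditional density matrix, which in general obeys no closed equation. D\"urr and Lienert obtained an autonomous wave function when this matrix is pure and, in addition, the total wave function splits into macroscopically disjoint branches. We prove that the second hypothesis can be dropped. Almost surely, a subsystem has a wave function obeying its own Dirac equations during a time interval if and only if its conditional density matrix stays pure. Explicit entangled states satisfy this criterion without any branching. The criterion is also stable. We bound the rate of non-autonomous evolution by a power of the impurity, show that the exponent is optimal, and estimate the resulting error in the world lines.
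\end{abstract}

\section{Introduction}
Laboratory systems are assigned wave functions of their own although they are entangled with their surroundings. A theory which starts from the wave function $\Psi(x,y)$ of a subsystem ($x$) together with its environment ($y$) has to say when this is legitimate.

Bohmian mechanics (BM) uses the actual configuration $Y$ of the environment for this purpose. Without spin, it provides the \textit{conditional wave function} $\Psi(\cdot,Y)$ \cite{qe}. With spin, one traces out the spin indices of the environment and obtains the \textit{conditional density matrix} \cite{dm},
\begin{equation}
 \Wc=\frac{\tr_2|\Psi(\cdot,Y)\rangle\langle\Psi(\cdot,Y)|}{\|\Psi(\cdot,Y)\|^2}.
 \label{eq:wcond}
\end{equation}
It fixes the velocities and the conditional distribution of the subsystem at each instant, but it usually has no evolution law of its own. The standard sufficient condition for such a law is the existence of an \textit{effective wave function} $\psi_1$ \cite{qe,dm}:
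\begin{equation}
 \Psi(x,y)=\psi_1(x)\otimes\psi_2(y)+\Psi^\perp(x,y),\qquad Y\in{\rm supp}\,\psi_2,
 \label{eq:eff}
\end{equation}
where the $y$-supports of $\psi_2$ and $\Psi^\perp$ are macroscopically disjoint.

D\"urr and Lienert \cite{dl} carried these notions over to the hypersurface Bohm-Dirac (HBD) model \cite{hbd}. Their concluding lemma says that $\Wc$ is pure exactly when $\Psi(\cdot,Y)$ is the product of a subsystem wave function and an environment spinor. To pass from there to autonomy they assume macroscopic disjointness. In non-relativistic BM some such assumption is unavoidable: without spin, $\Wc$ is always pure, even while it collapses.

In this paper we show that Dirac particles behave differently.
\begin{enumerate}
\item Almost surely, $\Wc$ follows the subsystem's own Dirac evolution for as long as it is pure. This gives a necessary and sufficient condition for an autonomous wave function. The subsystem's world lines then have the law of a closed HBD system, conditionally on the whole history of the environment in that period (Theorem 1).
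\item The condition is strictly weaker than \eqref{eq:eff}. There are normalizable states of any finite Schmidt rank which satisfy it at all times and never have an effective wave function (Proposition 1).
\item If $1-\tr\Wc^2\le\eta^2$, the mean rate of non-autonomous evolution is $O(\eta^{1-1/\ell})$, given bounds on $\ell$ derivatives of $\Psi$ (Theorem 2). The exponent is optimal for each $\ell\geq2$ (Proposition 2). The world lines stay close to those of the closed system (Theorem 3).
\end{enumerate}

Exact non-unitary equations for conditional states are known in the Schr\"odinger case, both in BM \cite{oriols} and in the exact factorization approach \cite{amg,fht}. Our Lemma 1 is a Dirac counterpart of these. It is also known that a state which remains a product evolves by mean-field Hamiltonians, and that the error of this approximation is related to the loss of purity \cite{gm,durt}. Those results concern the purity of the \textit{reduced} density matrix, that is, the absence of entanglement. In our setting the reduced density matrix may be highly mixed. To our knowledge, the three results above are new even for a flat foliation.

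We first recall the model and write it in coordinates adapted to the foliation. We then derive the evolution equation of $\Wc$ and deduce the results from it.

\section{The hypersurface Bohm-Dirac model}
The model \cite{hbd} has two ingredients besides the $N$ world lines. One is a multi-time wave function $\psi(z_1,\dots,z_N)\in(\C^4)^{\otimes N}$, with $z_i$ in Minkowski spacetime, solving
\begin{equation}
 (i\gamma_j^{\mu}\partial_{j,\mu}-m_j)\psi=0,\qquad j=1,\dots,N.
 \label{eq:dirac}
\end{equation}
The other is a foliation into space-like leaves $\Sigma_s$ with future-directed unit normal $n$. If $Z_j(s)$ is the point where the $j$-th world line meets $\Sigma_s$, then
\begin{equation}
 \frac{dZ_j^{\mu_j}}{ds}\ \propto\ \overline\psi\,\gamma_1^{\mu_1}\cdots\gamma_N^{\mu_N}\psi\,\prod_{i\ne j}n_{\mu_i}(z_i)\,\Big|_{z=Z(s)} .
 \label{eq:guid}
\end{equation}
All probabilities refer to quantum equilibrium. That is, the crossing points on $\Sigma_0$ have the distribution $\overline\psi\prod_j\gamma_j\cdot n(z_j)\,\psi\;d\sigma_1\cdots d\sigma_N$, where $d\sigma$ is the volume element of the leaf.

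\section{Mathematical preliminaries}

\subsection{Coordinates adapted to the foliation}
We consider leaves $\Sigma_s=\{(f(s,\mathbf z),\mathbf z):\mathbf z\in\R^3\}$ with $s\in[0,T]$. We assume that $f$ is smooth, that $\partial_sf>0$ and $\sup|\nabla f|<1$, and that each derivative of $f$ of positive order is bounded.

Let $\alpha^a=\gamma^0\gamma^a$, $\beta=\gamma^0$ and $G=1-\alpha\cdot\nabla f$. The matrix $G$ is uniformly positive, and $\gamma^0\gamma\cdot n\,d\sigma=G\,d^3\mathbf z$. By the chain rule, the restriction $\tilde\psi(s,\mathbf z)$ of a one-particle solution to the leaves satisfies
\begin{equation}
 G\,\partial_s\tilde\psi+(\partial_sf)(\alpha\cdot\nabla+im\beta)\tilde\psi=0,\qquad\text{where}\quad\partial_sG+\nabla\cdot(\alpha\,\partial_sf)=0 .
 \label{eq:oneparticle}
\end{equation}
Define $\Psi_s=G_1^{1/2}\cdots G_N^{1/2}\,\psi|_{\Sigma_s^N}$. This identifies the hypersurface Hilbert spaces of \cite{dl} unitarily with $L^2(\R^{3N},(\C^4)^{\otimes N})$. Eq.~\eqref{eq:oneparticle} becomes
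\begin{equation}
 \partial_s\Psi+\sum_{a=1}^{3N}A^a\partial_a\Psi+B\Psi=0,\qquad (A^a)^\D=A^a,\qquad B+B^\D=\sum_a\partial_aA^a .
 \label{eq:hyp}
\end{equation}
The three matrices $A^a$ of a particle are $(\partial_sf)\,G^{-1/2}\alpha\,G^{-1/2}$. They depend only on $s$ and on the position of that particle, and they act only on its spin. Likewise $B$ is a sum of one-particle terms. All coefficients are bounded together with their derivatives.

A curve $(f(s,\mathbf Z(s)),\mathbf Z(s))$ is tangent to a future-directed causal vector $(j^0,\mathbf j)$ exactly when $\dot{\mathbf Z}=(\partial_sf)\,\mathbf j/(j^0-\nabla f\cdot\mathbf j)$. Hence, for the spatial configuration $Q(s)\in\R^{3N}$, eq.~\eqref{eq:guid} reads
\begin{equation}
 \dot Q^a=v^a(s,Q),\qquad v^a=\frac{\Psi^\D A^a\Psi}{\Psi^\D\Psi}.
 \label{eq:v}
\end{equation}

Throughout, $\|\Psi_0\|=1$ and $\Psi_0\in H^\infty$, meaning that all derivatives are square integrable. We use two standard facts.
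\begin{itemize}
\item The symmetric hyperbolic system \eqref{eq:hyp} generates a unitary evolution which is bounded on each Sobolev space $H^\nu$, uniformly on $[0,T]$ \cite[Ch.~16]{taylor}. In particular, $\Psi$ is smooth.
\item For a conserved, normalized $C^1$ current with non-negative density and bounded velocity, almost all trajectories exist for all times without meeting a zero of the density, and the density is equivariant \cite[Cor.~1]{tt}. So $Q(s)$ exists almost surely on $[0,T]$ and has density $|\Psi_s|^2$.
\end{itemize}

\subsection{Notation}
The subsystem $S_1$ has $N_1$ particles and the environment $S_2$ has $N_2$. We write $Q=(X,Y)$, $k_i=4^{N_i}$ and $\Hs=L^2(\R^{3N_1},\C^{k_1})$. The Dirac evolution of $S_1$ alone from $\Sigma_0$ to $\Sigma_s$ is the unitary $U_s$ on $\Hs$. The partial trace over $\C^{k_2}$ is $\tr_2$, and $\|\cdot\|_1$ is the trace norm. Unless stated otherwise, the index $a$ now runs over the $3N_2$ coordinates of the environment.

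In these coordinates the conditional density operator $\Wc(s)$ of \cite{dl} is given by \eqref{eq:wcond} with $\Psi=\Psi_s$ and $Y=Y(s)$. The factors $\gamma^0\gamma\cdot n$ in its definition have been absorbed into $\Psi_s$. We remove the free motion of $S_1$ by setting
\begin{equation}
 \Phi(s,y)=U_s^{-1}\Psi_s(\cdot,y)\in\Hs\otimes\C^{k_2},\qquad r=|\Phi|^2,\qquad R=\tr_2|\Phi\rangle\langle\Phi| ,
\end{equation}
where $|\cdot|$ is the Hilbert space norm. Then $\Phi$ is smooth in $(s,y)$ and solves \eqref{eq:hyp} with the environment terms only. The function $r(s,\cdot)$ is the density of $Y(s)$. Where $r>0$ we put
\begin{equation}
 W=R/r,\qquad \delta=1-\tr W^2 ,
\end{equation}
and we call $\delta$ the \textit{impurity}. Along the actual trajectory we write
\begin{equation}
 w_s=W(s,Y(s))=U_s^{-1}\Wc(s)\,U_s,\qquad \delta_s=\delta(s,Y(s)).
\end{equation}
Almost surely $r(s,Y(s))>0$ for all $s$, so $w_s$ is continuously differentiable in trace norm. Autonomous evolution of $\Wc$ means $\dot w_s=0$.

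\section{Results}

\subsection{Evolution of the conditional density matrix}
We introduce an operator-valued current $J^a$, the mean environment velocity $u^a$, and the part $F^a$ of the current which is not transport with that velocity:
\begin{equation}
 J^a=\tr_2\big(A^a|\Phi\rangle\langle\Phi|\big),\qquad u^a=\frac{\tr J^a}{r},\qquad F^a=J^a-u^aR .
\end{equation}
Both $J^a$ and $F^a$ are self-adjoint. For a bounded operator $O$ on $\Hs$,
\begin{equation}
 \tr(OF^a)=\langle\Phi,OA^a\Phi\rangle-\frac1r\langle\Phi,O\Phi\rangle\langle\Phi,A^a\Phi\rangle .
 \label{eq:cov}
\end{equation}

\paragraph{Lemma 1:} \textit{Along the trajectory,}
\begin{equation}
 \dot w_s=\sum_a\Big[(v^a-u^a)\,\partial_aW-\frac1r\,\partial_aF^a\Big].
 \label{eq:master}
\end{equation}
\textit{Moreover, wherever $r(s,y)>0$,}
\begin{equation}
 \int|v^a(s,x,y)-u^a(s,y)|\;|\Psi_s(x,y)|^2\,dx\le\|F^a(s,y)\|_1 .
 \label{eq:vu}
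\end{equation}

\noindent\textit{Proof:} A self-adjoint $O$ on $\Hs$ commutes with the environment coefficients in \eqref{eq:hyp}. Therefore
\[
 \partial_s\langle\Phi,O\Phi\rangle=-2\re\Big\langle\Phi,O\Big(\sum_aA^a\partial_a\Phi+B\Phi\Big)\Big\rangle=-\sum_a\partial_a\langle\Phi,OA^a\Phi\rangle .
\]
This says $\partial_sR+\sum_a\partial_aJ^a=0$. Its trace is $\partial_sr+\sum_a\partial_a(ru^a)=0$. Inserting $R=rW$ and $J^a=ru^aW+F^a$ gives
\[
 r\Big(\partial_s+\sum_au^a\partial_a\Big)W=-\sum_a\partial_aF^a ,
\]
and \eqref{eq:master} follows from the chain rule.

Next, $(v^a-u^a)|\Psi|^2=\Psi^\D(A^a-u^a)\Psi$. Let $O$ be multiplication by the sign of this function of $x$. The left side of \eqref{eq:vu} then equals $\tr(U_s^{-1}OU_sF^a)$, and $\|O\|\le1$. \hfill$\Box$

\subsection{Autonomous wave function}
We say that $S_1$ has an \textit{autonomous wave function} on an interval $I\subset[0,T]$ if there is a unit vector $\varphi\in\Hs$ with
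\begin{equation}
 \Wc(s)=|U_s\varphi\rangle\langle U_s\varphi|\qquad\text{for all }s\in I.
 \label{eq:auto}
\end{equation}
The $U_s\varphi$ are the restrictions to the leaves of a single solution of the $N_1$-particle system \eqref{eq:dirac}. The velocities of $S_1$ in \eqref{eq:v} depend on $\Psi$ only through $\Wc$. So during $I$ the world lines of $S_1$ obey the $N_1$-particle law \eqref{eq:guid} for this solution.

\paragraph{Theorem 1:}
\begin{enumerate}
\item[(a)] \textit{With probability one, the following holds for all intervals $I\subset[0,T]$: $S_1$ has an autonomous wave function on $I$ if and only if $\Wc(s)$ is pure for all $s\in I$.}
\item[(b)] \textit{Let $\mathcal E_0$ be the event that $\Wc$ is pure throughout $[0,T]$. Up to a null set, $\mathcal E_0$ depends only on $Y(0)$, and on $\mathcal E_0$ the path $Y|_{[0,T]}$ is a function of $Y(0)$. On $\mathcal E_0$, the conditional law of $X|_{[0,T]}$ given $Y|_{[0,T]}$ is the equilibrium law of the $N_1$-particle HBD model with initial wave function $\varphi$, where $\Wc(0)=|\varphi\rangle\langle\varphi|$.}
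\end{enumerate}

\noindent\textit{Proof:}\\[0.1cm]
1. Let $\mathcal P_s=\{y:r(s,y)>0,\ \delta(s,y)=0\}$. By the Schmidt decomposition in $\Hs\otimes\C^{k_2}$, at $y\in\mathcal P_s$ we have $\Phi(s,y)=\phi\otimes\chi$ with $|\chi|=1$; this is the purity criterion of \cite{dm,dl}. Both factors may depend on $(s,y)$. Eqs.~\eqref{eq:cov} and \eqref{eq:v} give
\begin{equation}
 F^a(s,y)=0,\qquad v^a(s,x,y)=\chi^\D A^a\chi=u^a(s,y)\qquad(y\in\mathcal P_s),
 \label{eq:pure}
\end{equation}
the second relation for every $x$ with $\Psi_s(x,y)\ne0$.\\[0.1cm]
2. Fix $s$ and $a$. A point with $F^a=0$ and $\partial_aF^a\ne0$ is an isolated zero of $F^a$ on the line through it in direction $a$. Each such line therefore contains at most countably many of these points. By Fubini's theorem they form a Lebesgue null set. Thus $\partial_aF^a=0$ almost everywhere on $\mathcal P_s$.\\[0.1cm]
3. Since $Y(s)$ has a density, steps 1 and 2 and eq.~\eqref{eq:master} give $\Prob(\delta_s=0,\ \dot w_s\ne0)=0$ for each $s$. By Fubini's theorem again,
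\begin{equation}
 \int_0^T\|\dot w_s\|_1\,1_{\{\delta_s=0\}}\,ds=0\qquad\text{almost surely}.
\end{equation}
Along any such trajectory, $w_s$ is constant on every interval on which it is pure. This is \eqref{eq:auto}. Conversely, \eqref{eq:auto} implies purity. This proves (a).\\[0.1cm]
4. Let $\mathcal G$ be the set of $y_0$ for which the solution $y(s)$ of $\dot y=u(s,y)$, $y(0)=y_0$, exists on $[0,T]$ within $\{r>0\}$ and satisfies $y(s)\in\mathcal P_s$ for all $s$. It is relatively closed in an open set, hence Borel. On $\mathcal E_0$, eq.~\eqref{eq:pure} shows that $Y$ solves this equation. So $Y(0)\in\mathcal G$ and $Y=y$.

Conversely, suppose that $Y(0)\in\mathcal G$ and that $(X,Y)$ exists on $[0,T]$. Let $\tilde X$ be the maximal solution of the $S_1$-components of \eqref{eq:v} with $y(s)$ inserted and $\tilde X(0)=X(0)$. By \eqref{eq:pure}, the pair $(\tilde X,y)$ solves the full system \eqref{eq:v}. By uniqueness it equals $(X,Y)$ as long as it is defined. The graph of $(X,Y)$ is a compact subset of $\{\Psi\ne0\}$, so $\tilde X$ is defined on all of $[0,T]$. Hence $Y=y$ and $\mathcal E_0$ occurs.\\[0.1cm]
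5. By step 4, conditioning on $Y|_{[0,T]}$ is, on $\mathcal E_0$, the same as conditioning on $Y(0)$. Given $Y(0)\in\mathcal G$, the point $X(0)$ has density $|\varphi|^2$. By (a), it is guided by $U_s\varphi$. This proves (b). \hfill$\Box$

\bigskip\noindent We add four remarks.\\[0.2cm]
1. The theorem rests on the Dirac equation being of first order, so that $J^a$ contains no derivative of $\Phi$. For a spin-less Schr\"odinger environment of mass $m$, the corresponding quantity is $F^a=\frac{r}{2im}[\partial_aW,W]$. It vanishes only where $\partial_aW=0$, which is what \eqref{eq:eff} provides. In the HBD model, by contrast, a conditional state can collapse only by passing through mixed states.\\[0.2cm]
2. For $N_1=1$, the world line in (b) is an integral curve of a conserved one-particle Dirac current. Its crossing distribution on any space-like Cauchy surface between $\Sigma_0$ and $\Sigma_T$ is then the flux of that current, whether or not the surface is a leaf. This concerns the actual crossing point, given the environment's history. Born's rule for detection outcomes on arbitrary Cauchy surfaces is the subject of \cite{lt}.\\[0.2cm]
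3. The proof that $\dot w_s=0$ uses only $F^a=0$, in view of \eqref{eq:vu}. It therefore also covers mixed states for which $\Pi A^a\Pi=u^a\Pi$ for all $a$, where $\Pi$ projects onto the span of the environment spinors in the Schmidt decomposition of $\Phi$. Purity is the case in which $\Pi$ has rank one.\\[0.2cm]
4. The null set in (a) cannot be omitted. Take flat leaves, $N_2=1$ and $\Phi=\varphi_0\otimes\chi_0+\varphi_1\otimes\chi_1$ with $\varphi_0\perp\varphi_1$. Let the $\chi_j$ be positive-energy spin-up packets with non-negative radial momentum profiles, supported in disjoint energy intervals. In the Dirac representation their lower components vanish at the origin, so $\chi_j(s,0)=c_j(s)(1,0,0,0)^T$. Thus $Y\equiv0$ is a trajectory for small $s$, and $w_s$ is pure along it. But $i\dot c_j(0)/c_j(0)$ lies in the $j$-th energy interval, so $c_1/c_0$ and $w_s$ are not constant.

\subsection{Autonomy without an effective wave function}
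An effective wave function makes $W(s,\cdot)$ constant on a non-empty open subset of $\{r>0\}$. One might suspect that persistent purity forces the same, in which case Theorem 1 would cover no new states. The following example rules this out.

\paragraph{Proposition 1:} \textit{Let $S_2$ be one particle of mass $m>0$, and let $d\geq1$. There are states $\Psi_0\in H^\infty$ of Schmidt rank $d+1$, with any prescribed Schmidt coefficients, such that $W$ is pure wherever $r>0$, while $W(s,\cdot)$ is not constant on any non-empty open subset of $\{r>0\}$, for any $s$. Thus $S_1$ almost surely has an autonomous wave function on $[0,T]$, and it has an effective wave function on no leaf.}

\medskip\noindent
We use superpositions of Gaussian beams of Bateman type (cf.\ \cite{pf}) and the usual passage from Klein-Gordon to Dirac solutions by differentiation (cf.\ \cite{bb}). The additional property we need is that all the resulting spinors are parallel at each spacetime point.

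\medskip\noindent\textit{Proof:}\\[0.1cm]
1. In Minkowski coordinates $(t,y)$, fix $b>0$ and put
\[
 \zeta=y^1+iy^2,\qquad\tau=t-y^3-ib,\qquad\omega=\zeta/\tau .
\]
Choose $0\ne g\in C_c^\infty((0,\infty))$. For $j=0,1,2,\dots$ define
\begin{equation}
 h_j=\int dk\,g(k)\,e^{-ik(t+y^3)}\int d^2p\,\Big(\frac{p_1+ip_2}{2k}\Big)^{j}e^{i(p_1y^1+p_2y^2)-i\tau k'},\quad k'=\frac{p_1^2+p_2^2+m^2}{4k}.
\end{equation}
The plane waves here have energy $E=k+k'>0$ and $p_3=k'-k$, so that $E^2=p_1^2+p_2^2+p_3^2+m^2$. In the variables $(p_1,p_2,p_3)$ we have $k=(E-p_3)/2$, and the amplitude is
\[
 \frac kE\,g(k)\Big(\frac{p_1+ip_2}{2k}\Big)^je^{-b(E-k)} .
\]
This is a Schwartz function. So $h_j$ is a non-zero positive-energy Klein-Gordon solution with Schwartz data.

For $j=0$ the inner integral is Gaussian and equals $\frac{4\pi k}{i\tau}\exp\big(\frac{ik|\zeta|^2}{\tau}-\frac{im^2\tau}{4k}\big)$. The operator $-\frac i{2k}(\partial_1+i\partial_2)$ raises $j$ by one in the inner integral. It multiplies the Gaussian by $\omega$, and it annihilates $\omega$. Hence $h_j=\omega^jh_0$.\\[0.1cm]
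2. In the Weyl representation, the Dirac equation for a pair of two-spinors $(\xi,\xi')$ reads $i(\partial_t+\sigma\cdot\nabla)\xi=m\xi'$ and $i(\partial_t-\sigma\cdot\nabla)\xi'=m\xi$. It is solved by
\begin{equation}
 \chi_j=\big(mh_j,\ 0,\ i(\partial_t+\partial_3)h_j,\ i(\partial_1+i\partial_2)h_j\big)^T .
\end{equation}
Both $\partial_t+\partial_3$ and $\partial_1+i\partial_2$ annihilate $\omega$. Therefore $\chi_j=\omega^j\chi_0$. All spacetime derivatives of $\chi_j$ are again solutions of finite norm. By current conservation, the restrictions of $\chi_j$ to the leaves belong to $H^\infty$.\\[0.1cm]
3. Take linearly independent $\varphi_0,\dots,\varphi_d\in\Hs\cap H^\infty$ and let
\begin{equation}
 \Phi=\sum_{j=0}^d\varphi_j\otimes G^{1/2}\chi_j=\Big(\sum_{j=0}^d\omega^j\varphi_j\Big)\otimes G^{1/2}\chi_0\qquad\text{on }\Sigma_s .
\end{equation}
Then $W$ is pure wherever $r>0$, and it determines the value of $\omega$. A fixed value of $\omega$ confines $\zeta=\omega\,(t-y^3-ib)$ to a real line in $\C$. So $\omega$, and with it $W$, is not constant on any open piece of a leaf.

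For the same reason no non-zero polynomial in $\omega$ vanishes on such a piece, so the $\chi_j$ are linearly independent. Orthonormalizing them shows that all positive normalized Schmidt coefficients arise from suitable $\varphi_j$. \hfill$\Box$

\subsection{Approximate purity}
Realistic wave packets have tails, so one should expect neither \eqref{eq:eff} nor purity to hold exactly. We therefore need a stable form of Theorem 1. For integers $\ell\geq1$ put
\begin{equation}
 p_{a,\ell}=\|\partial_a^\ell\Psi_s\|^{1/\ell},\quad P_\ell(s)=\sum_ap_{a,\ell},\quad c=\max_a\sup\|A^a\|,\quad c'=\sum_a\sup\|\partial_aA^a\| .
\end{equation}
The $p_{a,\ell}$ are momentum scales of the environment. By H\"older's inequality in momentum space they are non-decreasing in $\ell$. For the flat foliation $f=s$ we have $c=1$, the speed of light, and $c'=0$.

\paragraph{Theorem 2:} \textit{For all $s\in[0,T]$, $\ell\geq2$ and $0<\eta\le1$,}
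\begin{equation}
 \E\big[\|\dot w_s\|_1\,1_{\{\delta_s\le\eta^2\}}\big]\le51\,\ell^2c\,P_\ell(s)\,\eta^{1-1/\ell}+3c'\eta .
 \label{eq:local}
\end{equation}
\textit{With $\varepsilon_s=(\E\,\delta_s)^{1/2}$ one also has}
\begin{equation}
 \E\,\|\dot w_s\|_1\le25\,c\,P_\ell(s)\,\varepsilon_s^{1-1/\ell}+3c'\varepsilon_s .
 \label{eq:mean}
\end{equation}

\noindent
Neither bound involves $N_1$, the masses, or a lower bound on $|\Psi|$. The first applies to the nearly pure histories regardless of what happens in the others. Its proof uses the following lemma, obtained by the method of polynomial approximation familiar from quantitative Sard theory \cite{yc}.

\paragraph{Lemma 2:} \textit{Let $\ell\geq2$ and $\lambda\geq0$. Let $g$ be a $C^\ell$ function from a compact interval $I$ of length $h$ to a Hilbert space. Then}
\begin{equation}
 \int_{I\cap\{|g|\le\lambda\}}|g'|\ \le\ 2\ell^2\Big(\lambda+h^{\ell-1}\int_I|g^{(\ell)}|\Big).
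\end{equation}

\noindent\textit{Proof:} Put $\lambda'=h^{\ell-1}\int_I|g^{(\ell)}|$. The Taylor polynomial $q$ of degree $\ell-1$ at an endpoint satisfies $|g-q|\le\lambda'$ and $\int_I|g'-q'|\le\lambda'$. It takes values in a real subspace of dimension at most $\ell$. Each of its coordinates $q_i$ in an orthonormal basis of that subspace has at most $\ell-1$ intervals of monotonicity. Hence $\int_{\{|q_i|\le\lambda+\lambda'\}}|q_i'|\le2(\ell-1)(\lambda+\lambda')$. The integral in question is therefore at most $2\ell(\ell-1)(\lambda+\lambda')+\lambda'$. \hfill$\Box$

\medskip\noindent\textit{Proof of Theorem 2:}\\[0.1cm]
1. We express the impurity through two copies of the state, as is customary for the concurrence \cite{mkb}. On $(\Hs\otimes\C^{k_2})^{\otimes2}$ let $\mathsf S$ exchange the two factors $\Hs$. Put
\[
 \Theta=\Phi\otimes\Phi,\qquad\Omega=\tfrac12(1-\mathsf S)\Theta .
\]
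Since $\langle\Theta,\mathsf S\Theta\rangle=\tr R^2$, we have
\begin{equation}
 |\Omega|=r\sqrt{\delta/2}.
 \label{eq:omega}
\end{equation}
The vector $\Omega$ is quadratic in $\Phi$, so it is smooth even where $r=0$. The Leibniz rule and the Cauchy-Schwarz inequality give
\begin{equation}
 \int|\partial_a^\ell\Omega|\,dy\le\sum_{j=0}^\ell\binom\ell j\|\partial_a^j\Psi_s\|\,\|\partial_a^{\ell-j}\Psi_s\|\le(2p_{a,\ell})^\ell .
 \label{eq:leibniz}
\end{equation}
2. Let $O$ be self-adjoint on $\Hs$ with $\|O\|\le1$. Put $K=(O-O')(A^a-A^{a\prime})$, where a prime denotes the action on the second copy. Then $K$ is self-adjoint, $\|K\|\le4c$ and $\mathsf SK=-K\mathsf S$. The last relation gives $\re\langle\Theta,K\mathsf S\Theta\rangle=0$. By \eqref{eq:cov}, $\langle\Theta,K\Theta\rangle=2r\tr(OF^a)$. With $\hat\Phi=\Phi/|\Phi|$ we obtain
\begin{equation}
 \tr(OF^a)=\re\langle\hat\Phi\otimes\hat\Phi,K\Omega\rangle .
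 \label{eq:key}
\end{equation}
Now $|\partial_a\hat\Phi|\le|\partial_a\Phi|/|\Phi|$. Differentiating \eqref{eq:key} and taking the supremum over $O$ yields
\[
 \|\partial_aF^a\|_1\le4c\,|\partial_a\Omega|+4\|\partial_aA^a\|\,|\Omega|+8c\,|\Omega|\frac{|\partial_a\Phi|}{|\Phi|}.
\]
We also have $\|F^a\|_1\le4c|\Omega|$ and $\|\partial_aW\|_1\le2|\partial_a\Phi|/|\Phi|$.\\[0.1cm]
3. Let $\mathcal B\subset\{y:r(s,y)>0\}$ be a Borel set. Lemma 1 and equivariance give
\[
 \E\big[\|\dot w_s\|_11_{\mathcal B}(Y(s))\big]\le\sum_a\int_{\mathcal B}\big(\|\partial_aF^a\|_1+\|F^a\|_1\|\partial_aW\|_1\big)\,dy .
\]
We insert step 2 and \eqref{eq:omega} and apply the Cauchy-Schwarz inequality. Since $16/\sqrt2<12$ and $4/\sqrt2<3$,
\begin{equation}
 \E\big[\|\dot w_s\|_11_{\mathcal B}(Y(s))\big]\le4c\sum_a\int_{\mathcal B}|\partial_a\Omega|\,dy+(12cP_1+3c')\Big(\int_{\mathcal B}r\delta\,dy\Big)^{1/2}.
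 \label{eq:reduction}
\end{equation}
4. Take $\mathcal B=\{r>0,\ \delta\le\eta^2\}$. The last factor in \eqref{eq:reduction} is then at most $\eta$. Fix $a$, write $p=p_{a,\ell}$, and divide each line in direction $a$ into intervals $I$ of length $h$. On $\mathcal B\cap I$,
\[
 |\Omega|\le\eta\sup_Ir\le\eta\Big(\frac1h\int_Ir+\int_I|\partial_ar|\Big).
\]
Apply Lemma 2, sum over the intervals and integrate over the remaining coordinates. Using $\int r=1$, $\int|\partial_ar|\le2p$ and \eqref{eq:leibniz}, we find
\[
 \int_{\mathcal B}|\partial_a\Omega|\,dy\le2\ell^2\Big(\frac\eta h+2\eta p+h^{\ell-1}(2p)^\ell\Big).
\]
For $h=\eta^{1/\ell}/(2p)$ this is at most $12\ell^2p\,\eta^{1-1/\ell}$. As $48\ell^2+12\le51\ell^2$, eq.~\eqref{eq:local} follows.\\[0.1cm]
5. Take $\mathcal B=\{r>0\}$. Kolmogorov's inequality \cite{kolm} states that $\|g'\|_\infty\le\frac\pi2\|g\|_\infty^{1-1/\ell}\|g^{(\ell)}\|_\infty^{1/\ell}$ for real functions on $\R$. Apply it to
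\[
 g(t)=\re\int\langle\Xi(y),\Omega(y+t\mathbf e_a)\rangle\,dy ,
\]
where $\mathbf e_a$ is the $a$-th unit vector and $\Xi=\partial_a\Omega/|\partial_a\Omega|$, with $\Xi=0$ where $\partial_a\Omega=0$. By \eqref{eq:omega}, $\int|\Omega|\,dy\le\varepsilon_s$. Together with \eqref{eq:leibniz} this gives
\[
 \int|\partial_a\Omega|\,dy=g'(0)\le\pi\,p_{a,\ell}\,\varepsilon_s^{1-1/\ell}.
\]
Since $\varepsilon_s\le1$ and $4\pi+12<25$, eq.~\eqref{eq:mean} follows from \eqref{eq:reduction}. \hfill$\Box$

\bigskip\noindent
The total deviation from autonomous evolution is
\begin{equation}
 \Delta=\sup_{s\le T}\big\|\Wc(s)-U_s\Wc(0)U_s^{-1}\big\|_1\ \le\ \int_0^T\|\dot w_s\|_1\,ds .
\end{equation}
Let $\mathcal E_\eta$ be the event that $\delta_s\le\eta^2$ throughout $[0,T]$. Integrating \eqref{eq:local} gives
\begin{equation}
 \E[\Delta\,1_{\mathcal E_\eta}]\le51\,\ell^2c\,\eta^{1-1/\ell}\int_0^TP_\ell(s)\,ds+3c'T\eta .
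 \label{eq:delta}
\end{equation}

Theorem 2 also supplies an error bound for the usual, approximate use of \eqref{eq:eff}. If $\lambda$ is the largest eigenvalue of $W$, then $\delta\le2(1-\lambda)$, and $r(1-\lambda)$ is the squared distance of $\Psi_s(\cdot,y)$ from the product vectors. Hence $\varepsilon_s\le\sqrt2\,\|\Psi_s-\Psi'\|$ for every sum $\Psi'$ of product states with disjoint $y$-supports.

\paragraph{Proposition 2:} \textit{For each $\ell\geq2$, the exponent $1-1/\ell$ in \eqref{eq:local} and \eqref{eq:mean} cannot be increased, even for a flat foliation, $N_2=1$ and bounded $P_\ell$.}

\medskip\noindent\textit{Proof:} In the Dirac representation let $\xi_0=(1,0,0,0)^T$ and $\xi_1=(0,0,1,0)^T$. Then $\xi_0^\D\alpha^a\xi_1$ equals $1$ for $a=3$ and $0$ otherwise. Take orthonormal $\varphi_0,\varphi_1\in\Hs\cap H^\infty$, a real normalized Gaussian $g$, and
\[
 \Psi_0=g(y)\big(\cos\vartheta\;\varphi_0\otimes\xi_0+\sin\vartheta\;e^{i\kappa y^3}\varphi_1\otimes\xi_1\big),\qquad0<\vartheta\le\pi/4,\quad\kappa>0 .
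\]
At $s=0$ the operator $W$ does not depend on $y$, and $\delta=\eta^2$ with $\eta=\sqrt2\sin\vartheta\cos\vartheta$. So $\varepsilon_0=\eta$, and \eqref{eq:master} gives
\[
 \langle\varphi_1,\dot w_0\varphi_0\rangle=-\frac{\eta}{\sqrt2\,g^2}\,\partial_3\big(g^2e^{i\kappa y^3}\big).
\]
The modulus of this is at least $\eta\kappa/\sqrt2$. Choose $\kappa=\eta^{-1/\ell}$ and let $\vartheta\to0$. Then $P_\ell(0)$ stays bounded, because $\kappa^\ell\sin\vartheta\le1$. On the other hand, $\|\dot w_0\|_1\geq\eta^{1-1/\ell}/\sqrt2$ with probability one. \hfill$\Box$

\subsection{World lines of the subsystem}
It remains to pass from density matrices to world lines. Let $\bar X$ start at $X(0)$ and be guided by $U_s\Wc(0)U_s^{-1}$. Explicitly, put
\[
 e_s=\frac{\Psi_s(\cdot,Y(s))}{\|\Psi_s(\cdot,Y(s))\|},\qquad\bar e_s=U_se_0 .
\]
Then $X$ has velocity $e_s^\D A^ae_s/e_s^\D e_s$, with $a$ now a subsystem coordinate, and $\bar X$ obeys the same law with $\bar e_s$. Given $Y(0)$, the point $X(0)$ has density $e_0^\D e_0$. So by \cite{tt}, $\bar X(s)$ exists almost surely and has conditional density $\bar e_s^\D\bar e_s$. If $\Wc(0)$ is pure, $\bar X$ is a trajectory of the closed $N_1$-particle HBD model.

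Convergence in probability of Bohmian trajectories has been proved in semiclassical limits \cite{dr,fkms}. Here we need an estimate which is uniform in the environment. We control the nodes by the logarithmic argument of \cite{tt}.

\paragraph{Theorem 3:} \textit{Let $\nu\geq3N_1+2$ be an integer and $\theta=1-3N_1/\nu$. Suppose that $\E|X(0)|\le M$ and that all $x$-derivatives of $\Psi_0$ up to order $\nu$ have norm at most $M$. For each $\epsilon>0$ there is a constant $L$ such that}
\begin{equation}
 \Prob\Big(\sup_{s\le T}|X(s)-\bar X(s)|\le L\,\Delta^\theta\Big)\geq1-\epsilon .
\end{equation}
\textit{It depends only on $\epsilon,\nu,M,T,N_1$, the masses in $S_1$ and the foliation.}

\medskip\noindent\textit{Proof:} Constants $C$ depend only on $\nu,T,N_1$, the masses in $S_1$ and the foliation.\\[0.1cm]
1. Let $\Lambda_s=\|e_s\|_{H^\nu}^2\geq1$. Then $\|\bar e_s\|_{H^\nu}^2\le C\Lambda_0$. The environment evolution is unitary and commutes with $x$-derivatives. Hence, by equivariance,
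\begin{equation}
 \E\Lambda_s=\int\|\Psi_s(\cdot,y)\|_{H^\nu}^2\,dy\le CM^2 .
 \label{eq:lambda}
\end{equation}
2. Let $\mathcal J=(\rho,j)=(e_s^\D e_s,\,e_s^\D Ae_s)$, as a function of $x$. Define $\bar{\mathcal J}=(\bar\rho,\bar\jmath)$ likewise from $\bar e_s$. Testing against bounded multiplication operators gives $\|\mathcal J-\bar{\mathcal J}\|_{L^1}\le C\Delta$. The Leibniz rule gives $\|\mathcal J\|_{W^{\nu,1}}\le C\Lambda_s$ and $\|\bar{\mathcal J}\|_{W^{\nu,1}}\le C\Lambda_0$.

For $g\in W^{\nu,1}(\R^{3N_1})$ we have $|\hat g(k)|\le C\min\{\|g\|_{L^1},|k|^{-\nu}\|g\|_{W^{\nu,1}}\}$. Integrating over $k$ shows that $\|g\|_\infty\le C\|g\|_{L^1}^\theta\|g\|_{W^{\nu,1}}^{1-\theta}$ and $\|\nabla g\|_\infty\le C\|g\|_{W^{\nu,1}}$. Therefore
\[
 |\mathcal J(X)-\bar{\mathcal J}(\bar X)|\le C(\Lambda_s+\Lambda_0)\Delta^\theta+C\Lambda_0|X-\bar X| .
\]
3. Let $\mu=\inf_{s\le T}\bar\rho(s,\bar X(s))$. The velocity $\dot X$ is bounded, and
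\[
 \dot X-\dot{\bar X}=\frac{j(X)-\bar\jmath(\bar X)-\dot X\,\big(\rho(X)-\bar\rho(\bar X)\big)}{\bar\rho(\bar X)} .
\]
Gr\"onwall's inequality gives
\begin{equation}
 \sup_{s\le T}|X-\bar X|\le\Delta^\theta\;\frac C\mu\,e^{C\Lambda_0/\mu}\int_0^T(\Lambda_s+\Lambda_0)\,ds .
 \label{eq:gronwall}
\end{equation}
4. By \eqref{eq:hyp}, $|\frac d{ds}\log\bar\rho(s,\bar X)|\le C(|\nabla\bar e_s|+|\bar e_s|)/|\bar e_s|$, evaluated at $\bar X$. Conditional equivariance and \eqref{eq:lambda} give
\[
 \E\int_0^T\Big|\frac d{ds}\log\bar\rho(s,\bar X(s))\Big|\,ds\le C\,\E\Lambda_0^{1/2}\le CM .
\]
Splitting according to $|X(0)|\le b$ or $|X(0)|>b$ shows that, for all $\lambda,b>0$,
\[
 \Prob\big(\bar\rho(0,X(0))<\lambda\big)\le C\lambda\,b^{3N_1}+M/b .
\]
By Markov's inequality, $1/\mu$, $\Lambda_0$ and $\int_0^T\Lambda_s\,ds$ are therefore bounded outside an event of probability $\epsilon$, by constants with the stated dependence. Now use \eqref{eq:gronwall}. \hfill$\Box$

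\bigskip\noindent
Combining Theorem 3 with \eqref{eq:delta} and Markov's inequality, we obtain for all $0<\eta\le1$
\begin{equation}
 \Prob\Big(\mathcal E_\eta\text{ occurs and }\sup_{s\le T}|X(s)-\bar X(s)|>L'\eta^{\theta(1-1/\ell)}\Big)\le2\epsilon .
\end{equation}
Here $L'$ depends in addition on $\ell$, $c'$ and a bound for $\int_0^TP_\ell\,ds$. For large $\nu$ and $\ell$, the exponent is as close to $1$ as desired.

\section{Interaction and indistinguishable particles}
It is suggested in \cite{dl} that interaction should not alter the form of the subsystem description. Theorem 1(a) has a version for interactions defined on the leaves. Add $iV\Psi$ to the left side of \eqref{eq:hyp}, where $V(s,x,y)$ is a Hermitian matrix, bounded together with all its derivatives. Regularity and equivariance are unaffected.

The equation for $\partial_sR$ acquires the traceless term $-i\tr_2[U_s^{-1}VU_s,|\Phi\rangle\langle\Phi|]$, and \eqref{eq:master} acquires this term divided by $r$. At a point where $\Phi=\phi\otimes\chi$ with $|\chi|=1$, the new term in \eqref{eq:master} is $-i[U_s^{-1}V_\chi U_s,W]$, where
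\[
 V_\chi(s,x)=\chi^\D\,V(s,x,Y(s))\,\chi
\]
is a Hermitian matrix on $\C^{k_1}$. Steps 1--3 of the proof of Theorem 1 remove the other terms as before. Hence, almost surely, on every interval of purity $\Wc$ evolves by the Dirac equation of $S_1$ with the additional potential $V_\chi$. This potential may depend on the environment, but no non-unitary term appears.

We have made no assumption on permutation symmetry. The results thus apply to antisymmetric wave functions with any division of the labels into $S_1$ and $S_2$. There are finitely many divisions, so Theorem 1(a) holds almost surely for all of them at once. It therefore also applies when $S_1$ consists of the particles in a given region, as in \cite{dl}, during intervals in which no particle enters or leaves that region.

\section{Outlook}
In the HBD model, whether a subsystem has an autonomous wave function can be read off from the purity of its conditional density matrix. No notion of ``macroscopic'' is needed for this. Macroscopic disjointness keeps its role as a physical mechanism which makes purity persist.

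Several questions remain open. Proposition 2 settles the exponent for the rate $\dot w_s$, but oscillations might allow a better one for the accumulated deviation $\Delta$. The quantity $P_\ell$ is a sum over the environment particles. Particles which factor out of $\Psi$ can be omitted from it, since they affect neither $W$ nor the other world lines, but for a large entangled environment a finer bound is desirable. Finally, for mixed conditional states we have given only a sufficient condition for autonomy.

\end{document}
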